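\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\wh}{\widehat}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xxi}{\vec{\boldsymbol{\xi}}}
\newcommand{\fff}{\vec{\boldsymbol{f}}}
\newcommand{\xxx}{\vec{\boldsymbol{x}}}
\newcommand{\mmm}{\vec{\boldsymbol{m}}}

\begin{document}

\title[Endpoint failure of the multilinear multiplier theorem]
{A short proof of the endpoint failure of the multilinear H\"ormander multiplier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{42B15, 46E35}
\keywords{Multilinear Fourier multiplier, Hardy space, product Sobolev space, transference}

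\begin{abstract}
A theorem of B.~J.~Park says that the product Sobolev estimate
\[
\|T_\sigma\|_{H^{p_1}\times\cdots\times H^{p_n}\to L^p}\lesssim
\sup_{l\in\zz}\|\sigma(2^l\cdot)\wh\phi\|_{L^2_{(s_1,\dots,s_n)}}
\]
is false when $\min_j s_j\le d/2$, and also when
$\sum_{j\in J}(s_j/d-1/p_j)\le-1/2$ for some set $J$ of indices.
We give a short elementary proof for all exponents. The estimate implies an
inequality between finite sums of nonnegative numbers, and in each of the two
cases one substitution disproves that inequality.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n,d\ge1$. A bounded symbol $\sigma$ on $(\rd)^n$ acts on an
$n$-tuple $\fff=(f_1,\dots,f_n)$ of Schwartz functions on $\rd$ by
\[
T_\sigma\fff(x):=\int_{(\rd)^n}\sigma(\xxi)\prod_{j=1}^n
\Big(\wh{f_j}(\xi_j)e^{2\pi i x\cdot\xi_j}\Big)\,d\xxi .
\]
Here $\xxi=(\xi_1,\dots,\xi_n)$ and
$\wh f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$; the inverse transform is
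written $f^\vee$. Tomita \cite{Tom} extended H\"ormander's multiplier theorem
to these operators, and Grafakos and Si \cite{GS} reached target spaces $L^p$
with $p\le1$. The papers \cite{FT,GMT} measure the smoothness of $\sigma$ in
each variable separately. Given $s_1,\dots,s_n>0$, put
$\langle x\rangle:=(1+4\pi^2|x|^2)^{1/2}$ and
\[
w(\xxx):=\prod_{j=1}^n\langle x_j\rangle^{s_j},\qquad
\|F\|_{L^2_{(s_1,\dots,s_n)}}:=\|wF^\vee\|_{L^2((\rd)^n)}.
\]
Fix a Schwartz function $\phi$ on $(\rd)^n$ such that $\wh\phi$ is supported
in $\{1/2\le|\xxi|\le2\}$ and $\sum_{l\in\zz}\wh\phi(2^{-l}\xxi)=1$ away from
the origin, and set
\[
\LL[\sigma]:=\sup_{l\in\zz}\big\|\sigma(2^l\cdot)\wh\phi\big\|_{L^2_{(s_1,\dots,s_n)}}.
\]
The following estimate on Hardy spaces is due to Miyachi and Tomita \cite{MT}
for $n=2$, and to Grafakos and Nguyen \cite{GN} and Grafakos, Miyachi, Nguyen,
and Tomita \cite{GMNT} for larger $n$. We quote it only for context.

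\begin{theoremA}
Let $p_1,\dots,p_n\in(0,\infty]$ and $p\in(0,\infty)$ satisfy
$1/p=\sum_j1/p_j$. If $\min_j s_j>d/2$ and
$\sum_{j\in J}(s_j/d-1/p_j)>-1/2$ for all $J\subset\{1,\dots,n\}$, then
\begin{equation}\label{bound}
\|T_\sigma\fff\|_{L^p}\le C\,\LL[\sigma]\prod_{j=1}^n\|f_j\|_{H^{p_j}}
\end{equation}
with $C$ independent of $\sigma$ and $\fff$.
\end{theoremA}

Scaling examples in \cite{GMNT,GN,MT} show that \eqref{bound} forces the
non-strict forms of these inequalities. Park \cite{Park} excluded equality as
well. His theorem is the result that we reprove.

\begin{theorem}[Park]\label{main}
Let $p_1,\dots,p_n\in(0,\infty]$ and $p\in(0,\infty)$ satisfy
$1/p=\sum_j1/p_j$, and let $s_1,\dots,s_n>0$. Assume that
\begin{equation}\label{first}
\min(s_1,\dots,s_n)\le d/2,
\end{equation}
or that some $J\subset\{1,\dots,n\}$ satisfies
\begin{equation}\label{second}
\sum_{j\in J}\Big(\frac{s_j}{d}-\frac1{p_j}\Big)\le-\frac12 .
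\end{equation}
Then there is no constant $C$ for which \eqref{bound} holds for all
$\sigma\in C_c^\infty((\rd)^n\setminus\{0\})$ and all Schwartz functions
$f_j\in H^{p_j}$.
\end{theorem}

The proof in \cite{Park} consists of two separate constructions. For
\eqref{first} it enumerates lattice points, estimates a Sobolev norm over
dyadic shells, and passes to a scaling limit. For \eqref{second} it uses
Bessel-type potentials with logarithmic factors, a system of auxiliary
exponents, a support computation, and two linear changes of variables. Grafakos
and Park \cite{GP} extended the theorem to $L^r$-based Sobolev spaces, which we
do not consider. They also use two constructions, together with Fourier
transform estimates for those potentials.

Our proof needs none of these steps, because we discretize before choosing an
example. Lemma \ref{transfer} turns \eqref{bound} into an inequality for
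nonnegative sequences. The single estimate behind it, Lemma \ref{translates},
controls both the Sobolev norm of the symbol and the Hardy norms of the inputs.
Both cases of the theorem then follow from the divergence of
$\sum_{k\in\zd}\langle k\rangle^{-d}$.

The ingredients have the following sources. The use of positivity, of critical
power decay, and of kernels concentrated along a coordinate subspace or a
partial diagonal is taken from \cite{Park}, whose first example is also built
from lattice translates of a bump. Lemma \ref{translates} is standard. Lemma
\ref{transfer} is an easy transference argument in the tradition of de Leeuw
\cite{dL}; see \cite{BMMS} for bilinear transference. Truncated critical powers
are familiar test sequences for weighted convolution inequalities, as in
\cite[Section 3.6]{GFWZ}. The contribution of this note is the reduction of the
whole of Theorem \ref{main} to one such inequality.

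\section{Proof of Theorem \ref{main}}

Fix $\Phi$ with $\wh\Phi\in C_c^\infty(\rd)$ and $\wh\Phi(0)=1$, and let
$\Phi_t:=t^{-d}\Phi(\cdot/t)$. We use the maximal function definition of the
Hardy spaces \cite{FS}:
\[
\|f\|_{H^r}:=\|f^*\|_{L^r},\qquad f^*:=\sup_{t>0}|\Phi_t*f|,\qquad 0<r\le\infty.
\]
For $r>1$ this is equivalent to the $L^r$ norm. A measurable function $G$ is
\emph{rapidly decreasing} if $|G(x)|\lesssim_M\langle x\rangle^{-M}$ for every
$M$. Sequences on lattices are always \emph{nonnegative and finitely
supported}, and implicit constants never depend on them.

\begin{lemma}\label{translates}
Let $G\ge0$ be rapidly decreasing on $\mathbb{R}^D$, let $\lambda>0$, and let
$0<r\le\infty$. Every sequence $a$ on $\zz^D$ satisfies
\[
\Big\|\sum_{k\in\zz^D}a(k)G(\cdot-\lambda k)\Big\|_{L^r}\lesssim\|a\|_{\ell^r}.
\]
\end{lemma}

\begin{proof}
Take $M>\max(D,D/r)$. Since $G(x)\lesssim\langle x\rangle^{-2M}$ and
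$\sum_k\langle x-\lambda k\rangle^{-M}$ is bounded in $x$,
\[
\sum_k a(k)G(x-\lambda k)\lesssim\sup_k\,a(k)\langle x-\lambda k\rangle^{-M}.
\]
This settles $r=\infty$. For $r<\infty$, bound the $r$th power of the supremum
by $\sum_k a(k)^r\langle x-\lambda k\rangle^{-Mr}$ and integrate.
\end{proof}

\begin{lemma}\label{transfer}
Assume that \eqref{bound} holds for the symbols and functions specified in
Theorem \ref{main}. For sequences $K$ on $(\zd)^n$ and $a_1,\dots,a_n$ on
$\zd$, put
\[
S(k):=\sum_{\mmm\in(\zd)^n}K(\mmm)\prod_{j=1}^n a_j(k-m_j),\qquad k\in\zd.
\]
Then
\begin{equation}\label{discrete}
\|S\|_{\ell^p}\lesssim\|wK\|_{\ell^2}\prod_{j=1}^n\|a_j\|_{\ell^{p_j}}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a Schwartz function $\psi\ge\one_{[0,1)^d}$ with $\wh\psi$ supported in
$\{|\xi|\le1/2\}$. For example, take $\psi(x)=2|\eta(\epsilon x)|^2$ with
$\wh\eta\in C_c^\infty$, $\eta(0)=1$, and $\epsilon$ small. Let
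$e_1:=(1,0,\dots,0)\in\zd$ and $g(x):=e^{2\pi i x\cdot e_1}\psi(x)$, so that
$\wh g$ is supported in $B:=\{|\xi-e_1|\le1/2\}$. Fix
$\chi\in C_c^\infty((\rd)^n\setminus\{0\})$ with $\chi=1$ on $B^n$. We apply
\eqref{bound} to
\begin{align*}
\sigma(\xxi)&:=\chi(\xxi)\sum_{\mmm}K(\mmm)e^{-2\pi i\mmm\cdot\xxi},\\
f_j(x)&:=\sum_k a_j(k)g(x-k)=e^{2\pi i x\cdot e_1}\sum_k a_j(k)\psi(x-k).
\end{align*}

\emph{The output.} Each $\wh{f_j}$ is supported in $B$, so
\[
T_\sigma\fff(x)=\sum_{\mmm}K(\mmm)\prod_{j=1}^n f_j(x-m_j).
\]
Every term is a nonnegative multiple of $e^{2\pi i n x\cdot e_1}$. For
$x\in k+[0,1)^d$ we have $|f_j(x-m_j)|\ge a_j(k-m_j)$, and therefore
$|T_\sigma\fff(x)|\ge S(k)$. Hence
\begin{equation}\label{output}
\|T_\sigma\fff\|_{L^p}\ge\|S\|_{\ell^p}.
\end{equation}

\emph{The inputs.} The functions $\wh\Phi(t\cdot)\wh g$ are supported in $B$.
They vanish for large $t$ because $0\notin B$, and their derivatives of each
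order are bounded uniformly in the remaining $t$. Integration by parts shows
that $g^*$ is rapidly decreasing. Since $f_j^*\le\sum_k a_j(k)g^*(\cdot-k)$,
Lemma \ref{translates} gives
\begin{equation}\label{input}
\|f_j\|_{H^{p_j}}\lesssim\|a_j\|_{\ell^{p_j}}.
\end{equation}

\emph{The symbol.} Only finitely many of the Schwartz functions
$G_l:=(\chi(2^l\cdot)\wh\phi)^\vee$, $l\in\zz$, are nonzero. For those $l$, the
inequality $\langle x+y\rangle\le\sqrt2\langle x\rangle\langle y\rangle$ gives
$w(\xxx)\lesssim w(\mmm)w(\xxx-2^l\mmm)$. Thus
\begin{align*}
w(\xxx)\big|(\sigma(2^l\cdot)\wh\phi)^\vee(\xxx)\big|
&=w(\xxx)\Big|\sum_{\mmm}K(\mmm)G_l(\xxx-2^l\mmm)\Big|\\
&\lesssim\sum_{\mmm}(wK)(\mmm)\,(w|G_l|)(\xxx-2^l\mmm).
\end{align*}
As $w|G_l|$ is rapidly decreasing, Lemma \ref{translates} with $r=2$ gives
\begin{equation}\label{symbol}
\LL[\sigma]\lesssim\|wK\|_{\ell^2}.
\end{equation}
Inserting \eqref{output}, \eqref{input}, and \eqref{symbol} into \eqref{bound}
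proves \eqref{discrete}.
\end{proof}

It remains to disprove \eqref{discrete}. For an integer $N\ge1$ let
\[
Q_N:=\zd\cap[-N,N]^d,\qquad h(k):=\langle k\rangle^{-d}\one_{Q_N}(k),\qquad
A_N:=\sum_k h(k).
\]
Then $A_N\to\infty$ as $N\to\infty$. In each case we shall choose a nonempty
set $J\subset\{1,\dots,n\}$ and an exponent $0<q<2$ such that
\begin{equation}\label{Jq}
s_J:=\sum_{j\in J}s_j\le\frac dq-\frac d2 .
\end{equation}
For $k\in\zd$, let $k^J\in(\zd)^n$ have $j$th component $k$ if $j\in J$ and $0$
otherwise. Define $K(k^J):=h(k)^{1/q}$, and let $K$ vanish at all other points.
Then
\[
S=\Big(h^{1/q}*\prod_{j\in J}a_j\Big)\prod_{j\notin J}a_j,\qquad
\|wK\|_{\ell^2}^2=\sum_{k\in Q_N}\langle k\rangle^{2s_J-2d/q}\le A_N .
\]
So it suffices to find nonzero sequences $a_j$ with
\begin{equation}\label{goal}
\|S\|_{\ell^p}\gtrsim A_N^{1/q}\prod_{j=1}^n\|a_j\|_{\ell^{p_j}}
\end{equation}
uniformly in $N$. Indeed, \eqref{discrete} would then give
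$A_N^{1/q}\lesssim A_N^{1/2}$, which is false for large $N$ because $q<2$.

\medskip
{\bf Case 1:} Assume \eqref{first}, say $s_i\le d/2$. Then \eqref{Jq} holds
with $J=\{i\}$ and $q=1$. Take $a_1=\dots=a_n=\one_{Q_{2N}}$. Since $S=A_N$ on
$Q_N$ and $\#Q_{2N}\le2^d\,\#Q_N$,
\[
\|S\|_{\ell^p}\ge A_N(\#Q_N)^{1/p}\ge2^{-d/p}A_N\prod_{j=1}^n\|a_j\|_{\ell^{p_j}}.
\]
This is \eqref{goal}.

\medskip
{\bf Case 2:} Assume that $J$ satisfies \eqref{second}; in particular $J$ is
nonempty. Put $1/q:=\sum_{j\in J}1/p_j$. Then \eqref{second} is exactly
\eqref{Jq}, and $q<2$ because $s_J>0$. Take $a_j=\one_{\{0\}}$ for $j\in J$ and
$a_j=h^{1/p_j}$ for $j\notin J$, where $h^{1/\infty}$ means $\one_{Q_N}$. Then
$S=h^{1/p}$, so
\[
\|S\|_{\ell^p}=A_N^{1/p}=A_N^{1/q}\prod_{j\notin J}A_N^{1/p_j}
=A_N^{1/q}\prod_{j=1}^n\|a_j\|_{\ell^{p_j}}.
\]
This is again \eqref{goal}, and Theorem \ref{main} is proved. \qed

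\begin{remark}
The second construction in \cite{Park}, and the formulation in \cite{GP}, give
a single symbol with $\LL[\sigma]<\infty$ whose operator is unbounded. This
also follows from the argument above. Let $\sigma_N$ be the symbol attached to
the kernel $K$ with parameter $N$. Choose $N_\nu$ with
$A_{N_\nu}^{1/q-1/2}\ge4^\nu$, and set
\[
\sigma:=\sum_{\nu\ge1}2^{-\nu}A_{N_\nu}^{-1/2}\sigma_{N_\nu}.
\]
The estimates \eqref{output}--\eqref{symbol} were proved without using
\eqref{bound}. By Parseval's identity
$\|\sigma_N\|_{L^2}\lesssim\|K\|_{\ell^2}\le A_N^{1/2}$, so the series
converges in $L^2$, and $\LL[\sigma]<\infty$ by \eqref{symbol}. The integral
defining $T_\sigma\fff(x)$ therefore converges absolutely and can be computed
term by term. For our test functions all terms have the same phase. Keeping
only the $\nu$th term and using \eqref{output}, \eqref{input}, and
\eqref{goal}, we see that the norm of $T_\sigma$ is $\gtrsim2^\nu$ for every
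$\nu$.

If $\min_j s_j>d/2$, as in Park's second construction, then $1/w\in\ell^2$ and
$\|\sigma_N\|_{L^\infty}\lesssim\|K\|_{\ell^1}\lesssim A_N^{1/2}$ by the
Cauchy--Schwarz inequality, so $\sigma$ is also bounded. Under \eqref{first}
one cannot always require this: for $n=1$ and $p=2$, every bounded symbol gives
a bounded operator.
\end{remark}

\end{document}
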